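# Exactly Solvable Magneto-association and a Speed Limit for Feshbach Molecule Formation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the association of two ultracold atoms into a Feshbach molecule in a fixed time $T$. In the local density model, where a trap of frequency $\omega$ represents the surrounding gas, quenched magneto-association has been found numerically to saturate near 80% efficiency. In the zero-range limit of this model we construct a family of sweeps whose efficiency is known exactly. One member converts more than 95.5% of the pairs in three eighths of a trap period, and others convert more than 98.7% in less than half a period. We also bound the error caused by stopping at a finite scattering length. For the $^{87}$Rb–$^{41}$K parameters proposed for the Cold Atom Laboratory, efficiencies above 96% remain guaranteed at densities of $10^8$–$10^{10}$/cm$^3$. Finally, we prove that no control acting at zero range can capture a fraction larger than $1.066\,[2\tan(\omega T/2)]^{3/2}$ when $\omega T<\pi$. At short times our sweeps attain more than 88% of this limit.

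## I. Introduction

Most ultracold molecular gases are made by sweeping a magnetic field across a Feshbach resonance [1,2]. A slow sweep converts atoms efficiently, but it also exposes the sample to inelastic collisions. The practical question is therefore how many molecules can be made in a given time, and with what sweep.

Waiblinger, Williams, and D'Incao [3] addressed this question for the very dilute gases available in microgravity, where linear sweeps become prohibitively slow. They proposed quenched magneto-association (qMA), a relative of the switching scheme of Ref. [4], in which the field jumps to resonance, dwells there, and is then ramped away. Their two-body calculations showed that qMA is much faster than a linear sweep, but that its efficiency peaks at about 80%. This leaves open whether the remaining atoms can be converted on a similar time scale, and how fast any scheme could be.

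Shaped ramps have been studied in other models. Jeong, Search, and Djuric [5] obtained conversions above 95% by numerically optimizing the sweep for a coupled atom-molecule condensate. Fogarty *et al.* [6] designed approximate variational shortcuts for two repulsive atoms in a one-dimensional trap. Exact solutions for a driven zero-range potential go back to Demkov and Osherov [7,8], and include strengths linear or inversely linear in time [9]. Related work treats the recapture of a bound state driven to threshold [10,11]. The closest precedent for our speed limit is due to Qi, Shi, and Zhai [12], who found the fastest initial growth of the contact and the energy by analyzing power-law ramps.

Here we combine the contour method of Refs. [7,8] with the known scaling transformation between trapped and free motion [13,14]. This gives sweeps of finite duration, which we call finite-time magneto-association (fMA), whose efficiency is a single explicit integral. We then derive an upper bound on the yield that holds for arbitrary time dependence of the interaction. To our knowledge, both the sweeps and the bound are new.

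Section II describes the model. Section III solves the sweeps, treats finite initial and final fields, and proves the speed limit. Section IV evaluates the efficiencies and compares them with qMA and with the limit. The efficiencies follow from explicit inequalities and short sums, without numerical time propagation.

## II. Theoretical Model

Following Refs. [3,15], we represent a gas of density $n$ by two atoms of reduced mass $\mu$ in a harmonic trap. The confinement used in Ref. [3] corresponds to

$$
\ell\equiv\sqrt{\frac{\hbar}{\mu\omega}}=\frac{\sqrt\pi}{2}\Big(\frac{4\pi n}{3}\Big)^{-1/3},\qquad
\omega t_n=\frac8\pi\Big(\frac{2}{9\pi}\Big)^{2/3}\approx0.4355, \tag{1}
$$

where $t_n=2\mu/[\hbar(6\pi^2n)^{2/3}]$ is the time scale set by the density. We use units with $\hbar=\mu=\omega=1$.

For $n\le10^{11}$/cm$^3$ the van der Waals length satisfies $r_{\rm vdW}<\ell/300$. We therefore replace the Lennard-Jones potential of Ref. [3] by a zero-range interaction with scattering length $a(t)$. All results below refer to this model. The radial $s$-wave function obeys

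$$
i\partial_tu=Hu,\qquad H=-\tfrac12\partial_r^2+\tfrac12r^2\qquad(r>0), \tag{2}
$$

$$
\partial_ru(0,t)=-u(0,t)/a(t). \tag{3}
$$

The noninteracting ground state and the Feshbach molecule are, respectively,

$$
u_0=Nre^{-r^2/2},\quad N^2=\frac4{\sqrt\pi};\qquad \phi_a=\sqrt{2/a}\;e^{-r/a}\quad(a>0). \tag{4}
$$

We will use the scaling transformation [13,14] several times. For any $\lambda(t)>0$, let

$$
u(r,t)=\lambda^{-1/2}e^{i\dot\lambda r^2/2\lambda}\,\tilde u(y,\tau),\qquad y=r/\lambda,\qquad d\tau=dt/\lambda^2. \tag{5}
$$

This map is unitary, and direct differentiation gives

$$
(i\partial_t-H)u=\lambda^{-5/2}e^{i\dot\lambda r^2/2\lambda}\big(i\partial_\tau+\tfrac12\partial_y^2\big)\tilde u-\frac{\ddot\lambda+\lambda}{2\lambda}r^2u. \tag{6}
$$

If $\ddot\lambda+\lambda=0$, then $\tilde u$ describes two untrapped atoms with scattering length $\tilde a=a/\lambda$.

## III. Finite-time Magneto-association

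### A. Sweeps and their exact solution

For $0<T<\pi$, $\alpha\ge0$, and $\beta>0$, consider the sweep

$$
\boxed{\frac1{a(t)}=\frac{\beta\sin T}{\sin(T-t)}-\frac{\alpha}{\sin t}},\qquad 0<t<T. \tag{7}
$$

For $\alpha>0$ it starts at $a=0^-$, crosses the resonance once, and ends at $a=0^+$. For $\alpha=0$ it is a quench to $a=1/\beta$ followed by a ramp of $a$ to zero.

We start the sweep from $u_0$ at a time $t_i$ and project onto $\phi_{a(t_f)}$ at a time $t_f$. The efficiency $P$ is the limit of the resulting probability as $t_i\to0$ and $t_f\to T$. We now show that

$$
\boxed{P=\Big|\int_0^\infty u_0(r)\,h(r)\,e^{-\frac i2r^2\cot T}\,dr\Big|^2}, \tag{8}
$$

where

$$
h(r)=\frac{\sqrt{2\beta}\;r}{\alpha+ir}\Big(1+\frac{ir}{\alpha}\Big)^{-i\alpha\beta}e^{-\beta r} \tag{9}
$$

for $\alpha>0$, and $h=\phi_{1/\beta}$ for $\alpha=0$. The function $h$ is normalized, because

$$
|h|^2=-\partial_r\exp\{-2\beta[r-\alpha\arctan(r/\alpha)]\}.
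$$

In Eq. (5) choose $\lambda=\sin(T-t)/\sin T$. Then $\tau=\sin t/\lambda$ runs from $0$ to $\infty$, and Eq. (7) becomes

$$
1/\tilde a=\beta-\alpha/\tau. \tag{10}
$$

We seek the solution $\tilde\chi$ that ends entirely in the bound state. For $\alpha=0$ it is $e^{i\beta^2\tau/2-\beta y}$. For $\alpha>0$, set $\nu=\alpha\beta$ and

$$
\tilde\chi(y,\tau)=\int_{\mathcal C}p\,(p-\beta)^{i\nu-1}e^{i\alpha p+ip^2\tau/2-py}\,dp. \tag{11}
$$

Here $\mathcal C$ is a Hankel contour around the ray $\beta+e^{i\pi/4}[0,\infty)$, lying in $\mathrm{Re}\,p\ge\beta/2$. The factor $e^{i\alpha p}$ decays exponentially along the ray. Hence $\tilde\chi$ is smooth for $\tau\ge0$, decays exponentially in $y$, and solves the free Schrödinger equation.

The boundary condition requires $\tau(\partial_y+\beta)\tilde\chi-\alpha\tilde\chi=0$ at $y=0$. It holds because the corresponding integrand is a total derivative:

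$$
\partial_p\big[(p-\beta)^{i\nu}e^{i\alpha p+ip^2\tau/2}\big]
=i\,[\alpha+\tau(p-\beta)]\;p\,(p-\beta)^{i\nu-1}e^{i\alpha p+ip^2\tau/2}.
$$

At $\tau=0$, put $\zeta=y-i\alpha$. Hankel's formula gives

$$
\int_{\mathcal C}(p-\beta)^{i\nu-1}e^{-\zeta p}dp=Ke^{-\beta\zeta}\zeta^{-i\nu},
$$

with $K\ne0$ for $\nu>0$. Since $\beta\zeta+i\nu=\beta y$, we obtain

$$
\tilde\chi(y,0)=-K\partial_y\big(e^{-\beta\zeta}\zeta^{-i\nu}\big)=K\beta\,y\,e^{-\beta\zeta}\zeta^{-1-i\nu}\propto h(y). \tag{12}
$$

For $\tau\to\infty$, substitute $p=\beta+s/\tau$ and deform the contour to a fixed one in $s$. Apart from an overall phase, the integrand converges to $\beta e^{-\beta y}s^{i\nu-1}e^{i\beta s}$. It is dominated by a constant times $(1+|s|)|e^{i\beta s}|e^{-\beta y/2}$. Thus, up to a phase, $\tilde\chi$ converges in $L^2$ to a multiple of $e^{-\beta y}$. The multiple is nonzero because the norm is conserved.

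Let $\chi$ be the normalized solution in the original variables. As $t\to T$, we have $\lambda/a\to\beta$, and the phase $\lambda\dot\lambda y^2/2$ in Eq. (5) tends to zero at each $y$. Therefore $\chi(t)$ approaches $\phi_{a(t)}$ in norm, up to a phase. At $t=0$, Eqs. (5) and (12) give $\chi=h\,e^{-\frac i2r^2\cot T}$, up to a constant phase. Since $\langle\chi|u\rangle$ is conserved, Eq. (8) follows.

Each sweep therefore captures one known wave packet with certainty. The three parameters can be used to match its width, shape, and phase curvature to those of $u_0$.

### B. Finite initial and final fields

Near a resonance with position $B_0$, width $\Delta B$, and background scattering length $a_{\rm bg}$, Eq. (7) is produced by the field

$$
B(t)=B_0+\frac{\Delta B}{1-a(t)/a_{\rm bg}}.
$$

In practice the sweep must stop at a finite value $a_f=a(t_f)>0$. Moreover, Ref. [3] takes the initial and final states to be the trap ground states at $a_i<0$ and at $a_f$. We adopt these states, precede the sweep by a step from $a_i$ to $a=0$, and bound the resulting changes.

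We use the angle $d(\psi,\phi)=\arccos|\langle\psi|\phi\rangle|$, which obeys the triangle inequality. There are three contributions.

*Stopping at $a_f$.* The function $\psi=e^{i\dot ar^2/2a}\phi_a$ satisfies Eq. (3). The standard deviation of $r^2$ in $\phi_a$ is $\sqrt5a^2/2$. Using this and Eq. (6) with $\lambda=a$, we find, for a suitable real $c(t)$,

$$
d(\psi,\phi_a)\le\frac{\sqrt5}4\,a|\dot a|,\qquad
\|(i\partial_t-H-c)\psi\|=\frac{\sqrt5}{4}\,a|\ddot a+a|. \tag{13}
$$

The second quantity bounds the speed of $\psi$ in the interaction picture, and hence the rate of change of $d(\psi,\chi)$. That angle vanishes as $t\to T$.

With primes denoting $d/d\tau$, we have

$$
a\dot a=-a^2\cot(T-t)+\tilde a\tilde a',\qquad a(\ddot a+a)\,dt=\tilde a\tilde a''\,d\tau .
$$

Here $\tilde a=\tau/(\beta\tau-\alpha)$ is positive and convex after the crossing. Integrating from $\tau_f=\tau(t_f)$ to infinity gives

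$$
d(\chi(t_f),\phi_{a_f})\le\theta_f\equiv\frac{\sqrt5}4\left[a_f^2|\cot(T-t_f)|+\frac{\alpha(6\beta\tau_f-\alpha)}{3\beta(\beta\tau_f-\alpha)^3}\right]. \tag{14}
$$

*The trapped molecule.* In the state $\phi_a$, the energy has mean $a^2/4-1/(2a^2)$ and standard deviation $\sqrt5a^2/4$. The trap levels solve [16]

$$
\frac1a=\frac{2\Gamma(3/4-E/2)}{\Gamma(1/4-E/2)}, \tag{15}
$$

and all excited levels lie above $3/2$. For $a\le1/2$, the norm of the excited component of $\phi_a$ is therefore at most $\sqrt5a^4/2$. Its angle to the ground state is then less than $1.2a^4$.

*The initial state.* For $a_i<0$, write the ground-state energy as $3/2-\gamma$ with $0<\gamma<1$. Equation (15) gives

$$
\frac1{|a_i|}=\frac{2(1-\gamma)\,\Gamma(1+\gamma/2)}{\gamma\,\Gamma(1/2+\gamma/2)}\le\frac2\gamma .
$$

By Green's identity, the components of this state on the noninteracting levels $u_j$ are proportional to $u_j'(0)/(2j+\gamma)$. Also $|u_j'(0)/N|^2=(3/2)_j/j!$, which is at most $\sqrt{2j+1}$ by induction. Its angle $\theta_i$ to $u_0$ thus satisfies

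$$
\tan^2\theta_i\le\gamma^2\sum_{j\ge1}\frac{\sqrt{3j}}{4j^2}<(2.2\,a_i)^2.
$$

Adding the angles, the efficiency $P_f$ between the two trap eigenstates obeys, as $t_i\to0$,

$$
\boxed{P_f\ge\cos^2\!\big(\arccos\sqrt P+\theta_f+1.2a_f^4+2.2|a_i|\big)}, \tag{16}
$$

provided that $a_f\le1/2$ and the total angle is at most $\pi/2$.

### C. A speed limit for arbitrary protocols

We now drop the boundary condition (3) altogether. We assume only that:

- $u(t)$ is weakly continuous in $L^2$, with $u(0)=u_0$;
- $u$ solves Eq. (2) for $r>0$ in the sense of distributions;
- $\|u(t)\|\le1$ at all times.

This includes every sequence of quenches, sweeps, and modulations of $a$. It also includes zero-range coupling to any number of closed-channel states, and inelastic loss at contact.

For a smooth $\xi$ with compact support in $r>0$, we have $|\partial_t\langle\xi|u\rangle|\le\|H\xi\|$. Hence $u(t)$ has a weak limit $u(T)$, and we define the captured fraction

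$$
Y=1-\|u(T)\|^2.
$$

A molecular state that shrinks to the origin, or lies in another channel, is asymptotically orthogonal to every such $\xi$. Bessel's inequality then gives $P+|\langle\xi|u(T)\rangle|^2\le1$ for normalized $\xi$, so $P\le Y$. We will show that, for $T<\pi$,

$$
\boxed{Y\le U(T)\equiv CN^2\Big(2\tan\frac T2\Big)^{3/2},\qquad C=\frac12\Big(\frac23\Big)^{\pi-3}<0.4722}. \tag{17}
$$

Numerically, $CN^2<1.066$. The idea is that the captured population can never be negative. Adding its earlier values, with positive weights, to its final value gives an upper bound that is concave in the boundary value of $u$.

*Reduction to smooth free motion.* Apply Eq. (5) with $\lambda=\cos(t-T/2)$, and drop the tildes. The protocol now occupies $0\le\tau\le L$, with $L=2\tan(T/2)$. Let $u_{\rm ni}$ be the noninteracting solution, which equals $u_0$ up to a phase at $\tau=L/2$.

Extend $u$ to $\tau<0$ and $\tau>L$ by noninteracting evolution. Then convolve both $u$ and $u_{\rm ni}$ in time with a smooth probability density supported in $(\epsilon/2,\epsilon)$. The new functions are smooth in $\tau$ with values in $L^2$, and hence, by the equation, in the Sobolev space $H^2$. Their boundary values are therefore smooth.

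Convolution preserves $\|u\|\le1$ and changes $\|u_{\rm ni}\|$ by $O(\epsilon)$. With $\Lambda=L+\epsilon$, the smoothed quantity $M(\tau)=\|u_{\rm ni}\|^2-\|u\|^2$ thus satisfies

$$
M(\tau)=0\ \ (\tau\le\epsilon/2),\qquad M(\tau)\ge-O(\epsilon),\qquad M(\Lambda)\ge Y-O(\epsilon). \tag{18}
$$

Let $f(\tau)=u(0,\tau)$ and $g(\tau)=\partial_yu_{\rm ni}(0,\tau)$. The sine transform of $u_0$ is the positive function $Nke^{-k^2/2}$. Consequently

$$
g(\tau)=\int_0^\infty e^{-iE\tau}\,dm(E),\qquad \int|dm|\le\sqrt{\frac2\pi}\,N\!\int_0^\infty\! k^2e^{-k^2/2}dk=N. \tag{19}
$$

The sine transform of $v=u-u_{\rm ni}$ obeys $i\partial_\tau v_k=\frac12k^2v_k-kf/\sqrt{2\pi}$. Hence

$$
v_k(\tau)=\frac{ik}{\sqrt{2\pi}}\int_0^\tau e^{-ik^2(\tau-s)/2}f(s)\,ds .
$$

Substituting this into $M=-2\,\mathrm{Re}\langle u_{\rm ni}|v\rangle-\|v\|^2$ gives

$$
M(\tau)=\mathrm{Im}\int_0^\tau g^*f\,ds-D_\tau[f],\qquad
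D_\tau[f]=\int_0^\infty\frac{dE}{2\pi}\sqrt{2E}\,|\hat f_\tau(E)|^2, \tag{20}
$$

where $\hat f_\tau(E)=\int_0^\tau e^{iEs}f(s)\,ds$.

*Elimination of $g$.* Set $F=g^*f/N$. By Eq. (19),

$$
\hat F_\tau(E)=N^{-1}\!\int_0^\infty\hat f_\tau(E+E')\,dm^*(E').
$$

Since $\sqrt E\le\sqrt{E+E'}$, Minkowski's inequality gives $D_\tau[F]\le D_\tau[f]$.

Next introduce the causal half derivative

$$
\partial^{1/2}F=\pi^{-1/2}\partial_\tau\int_0^\tau F(s)(\tau-s)^{-1/2}ds,
$$

which also governs the contact dynamics in Ref. [12]. The real part of the Fourier symbol of $(1+i)\partial^{1/2}$ is $\sqrt{2E}$ for $E>0$ and zero for $E<0$. Plancherel's theorem and causality then give

$$
M(\tau)\le\int_0^\tau\Big\{N\,\mathrm{Im}F-\mathrm{Re}\big[(1+i)F^*\partial^{1/2}F\big]\Big\}\,ds. \tag{21}
$$

The sharp truncation of $F$, here and in Eq. (23), is justified by first cutting it off smoothly over a further interval $\delta$. This changes the time integral by $O(\delta^{1/2})$. The transforms decay as the inverse frequency uniformly in $\delta$, while the symbols grow only as its square root, so dominated convergence applies.

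*Weighting the past.* Take $w=(\Lambda/\tau)^{1/2}$. By Eq. (18),

$$
Y-O(\sqrt\epsilon)\le M(\Lambda)+\int_0^\Lambda(-w')M\,d\tau .
$$

Insert Eq. (21), integrate by parts, and regard $F$ as a function of $s=\tau/\Lambda$. This gives

$$
Y-O(\sqrt\epsilon)\le N\Lambda\,|\Phi(i/2)|-\sqrt\Lambda\,Q, \tag{22}
$$

where

$$
\Phi(x)=\int_0^1F(s)s^{-ix}\frac{ds}s,\qquad
Q=\int_0^1\mathrm{Re}\big[(1+i)F^*\partial^{1/2}F\big]\frac{ds}{\sqrt s}.
$$

On powers, $\partial^{1/2}s^z=R(z)s^{z-1/2}$ with $R(z)=\Gamma(1+z)/\Gamma(\frac12+z)$. The Mellin transform $\Phi$ therefore diagonalizes $Q$:

$$
Q=\int_{-\infty}^\infty\frac{dx}{2\pi}\,\rho(x)|\Phi(x)|^2,\qquad \rho(x)=\mathrm{Re}[(1+i)R(ix)]. \tag{23}
$$

*A lower bound on $Q$.* We use the Brouncker–Ramanujan continued fraction [17], valid for $\mathrm{Re}\,z>-1/4$:

$$
4R(z)^2=1+4z+b(z),\qquad
b(z)=\cfrac{1^2}{2+8z+\cfrac{3^2}{2+8z+\cfrac{5^2}{2+8z+\cdots}}}. \tag{24}
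$$

For $\mathrm{Re}\,z\ge0$, every denominator in every convergent has real part at least 2. Thus $0\le\mathrm{Re}\,b\le|b|\le1/2$. Since $R(-ix)=R(ix)^*$,

$$
\rho(x)\rho(-x)=\mathrm{Re}\,[R(ix)^2]=\tfrac14\,[1+\mathrm{Re}\,b(ix)].
$$

In particular $\rho$ never vanishes, and it is positive because $\rho(0)>0$.

Let an overline denote the average with the Poisson measure $dx/[2\pi(x^2+\frac14)]$. Since $b$ is bounded and analytic in the right half-plane,

$$
\overline{\mathrm{Re}\,b(ix)}=b(1/2)=\pi-3.
$$

Using $\ln(1+s)\ge2s\ln\frac32$ for $0\le s\le\frac12$, we obtain

$$
\exp\overline{\ln\rho}\ \ge\ \tfrac12\big(\tfrac32\big)^{\pi-3}=\frac1{4C}. \tag{25}
$$

The remaining step is Szegő's geometric-mean argument [18]. The function $\Phi$ is bounded and analytic in the upper half-plane, so $\overline{\ln|\Phi|}\ge\ln|\Phi(i/2)|$. Also $\overline{\ln(x^2+\frac14)}=0$. Jensen's inequality now gives

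$$
Q=\overline{(x^2+\tfrac14)\,\rho\,|\Phi|^2}\ \ge\ \frac{|\Phi(i/2)|^2}{4C}. \tag{26}
$$

Maximizing over $|\Phi(i/2)|$, the right side of Eq. (22) is at most $CN^2\Lambda^{3/2}$. Letting $\epsilon\to0$ proves Eq. (17).

The limit also constrains protocols that stop at a finite $a_f$. Append the sweep (7) with $\alpha=0$, $\beta=1/a_f$, and any duration $\delta<\pi-T$. It captures the packet $\phi_{a_f}e^{-\frac i2r^2\cot\delta}$, so

$$
|\langle\phi_{a_f}|u(T)\rangle|\le\sqrt{U(T+\delta)}+\frac{\sqrt5}{4}a_f^2|\cot\delta|. \tag{27}
$$

With $\delta=a_f$, the correction at fixed $T$ is $O(a_f)$.

## IV. Molecular Association

We evaluate Eq. (8) in three regimes: at three eighths of a trap period, near half a period, and at short times.

**Sweep A.** Choose $T=3\pi/4$, $\alpha=\sqrt2$, and $\beta=3/\sqrt2$, so that

$$
\frac1{a(t)}=\frac{3}{2\sin(3\pi/4-t)}-\frac{\sqrt2}{\sin t}. \tag{28}
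$$

With $r=\sqrt2\,q$, Eq. (8) becomes

$$
P_A=48\sqrt{\frac2\pi}\;\Big|\int_0^\infty W\,dq\Big|^2,\qquad W(q)=q^2(1+iq)^{-1-3i}e^{-3q-(1-i)q^2}.
$$

For real $q$,

$$
|W|=\frac{q^2e^{-3(q-\arctan q)-q^2}}{\sqrt{1+q^2}},\qquad \arg W=q^2-\arctan q-\tfrac32\ln(1+q^2).
$$

We compare the integral with $\frac14\sum_{j\ge1}W(j/4)$. The first eight terms are listed in Table I, whose last column sums to more than $0.6337$.

*Table I. Values of the integrand for sweep A.*

| $q$ | $\lvert W\rvert$ | $\arg W$ | $\mathrm{Re}(e^{0.65i}W)$ |
|---|---|---|---|
| 0.25 | 0.05611 | −0.2734 | 0.05218 |
| 0.50 | 0.15615 | −0.5484 | 0.15535 |
| 0.75 | 0.18628 | −0.7504 | 0.18534 |
| 1.00 | 0.13664 | −0.8251 | 0.13455 |
| 1.25 | 0.07075 | −0.7450 | 0.07044 |
| 1.50 | 0.02788 | −0.5008 | 0.02757 |
| 1.75 | 0.00875 | −0.0918 | 0.00742 |
| 2.00 | 0.00225 | 0.4787 | 0.00096 |

For the remaining terms, $|W(9/4)|<0.0005$ and $\partial_q\ln|W|<-6$ for $q\ge9/4$. With the factor $\frac14$, they contribute less than $1.7\times10^{-4}$.

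Since $W(0)=0$ and $W$ is analytic for $|\mathrm{Im}\,q|\le1/2$, the residue theorem gives the Abel–Plana formula

$$
\frac14\sum_{j\ge1}W(j/4)-\int_0^\infty\! W\,dq
=i\!\int_0^{1/2}\frac{W(iy)-W(-iy)}{e^{8\pi y}-1}\,dy+\sum_\pm\int_{\pm i/2}^{\pm i/2+\infty}\!\frac{W\,dq}{e^{\mp8\pi iq}-1}.
$$

On the imaginary axis, the phases of $W(\pm iy)$ differ by $6(\mathrm{artanh}\,y-y)\le2y^3/(1-y^2)$. Hence

$$
|W(iy)-W(-iy)|\le2y^3e^{y^2}\,\frac{1+y^2}{1-y^2}\le4.29\,y^3,
$$

and the first term on the right is below $7\times10^{-5}$ in modulus.

On the lines $q=s\pm i/2$, we have $|1+iq|\ge|q|$ and $3[\arg(1+iq)-s]<1$. It follows that $|W|\le(s+\frac12)e^{3/2-(s-1/2)^2}$. The two horizontal integrals together are then below $21/(e^{4\pi}-1)<8\times10^{-5}$.

Combining these estimates gives $|\int W\,dq|>0.158$, and therefore

$$
P_A>0.955\qquad\text{at}\qquad T\approx5.4\,t_n. \tag{29}
$$

**Sweep B.** For $T>\pi/2$, choose $\alpha=-\frac32\cot T$ and $\beta=\frac23\alpha^2$, so that

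$$
\frac1{a(t)}=\frac{3\cos T\cos t}{2\sin t\,\sin(T-t)}. \tag{30}
$$

As $T\to\pi$ we have $\alpha\to\infty$. Expanding the logarithm in Eq. (9) shows that its quadratic phase cancels the one in Eq. (8), and

$$
h\,e^{-\frac i2r^2\cot T}\longrightarrow\frac2{\sqrt3}\,re^{-2r^3/9}.
$$

Both sides are normalized, so this pointwise limit also holds in $L^2$. Thus

$$
P_B\to\tfrac43N^2J^2,\qquad J=\int_0^\infty r^2e^{-r^2/2-2r^3/9}dr.
$$

Put $r=\sigma z$ and apply Jensen's inequality with the probability density proportional to $z^2e^{-z^{5/2}}$:

$$
\ln J\ge\ln\Big[\frac25\sigma^3\Gamma(6/5)\Big]+\frac65-\frac{\sigma^2}{2\Gamma(6/5)}-\frac{2\sigma^3\Gamma(12/5)}{9\,\Gamma(6/5)}.
$$

With $\sigma=1.18$, $\Gamma(6/5)=0.918169$, and $\Gamma(12/5)=1.242169$, the right side exceeds $-0.55734$. Since $\ln(4N^2/3)>1.10161$, we conclude that

$$
P_B>0.987\qquad\text{for all }T<\pi\text{ sufficiently close to }\pi\approx7.2\,t_n. \tag{31}
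$$

**Comparison with qMA.** We use the end points of Ref. [3], $a_i=-2r_{\rm vdW}$ and $a_f=100r_{\rm vdW}\approx7230a_0$.

For sweep A the crossing occurs after $t=\pi/4$, so $\sin t_f\ge1/\sqrt2$. Equation (28) then gives $1/\sin(T-t_f)\le2(1+2a_f)/(3a_f)$. Using $\alpha\tau/(\beta\tau-\alpha)^3=\alpha a^3/(\lambda\sin^2t)$ in Eq. (14), we find

$$
\theta_f\le\frac{\sqrt5}6\,a_f(1+2a_f)(1+4a_f).
$$

For sweep B, write $t_f=\pi-s$. As $T\to\pi$ we have $\beta\tau_f/\alpha\to1$, and

$$
a_f\to\tfrac23\sin s\tan s,\qquad \theta_f\to\frac{\sqrt5}{9}\Big(\frac53+\cos^2s\Big)\tan^3s .
$$

Both bounds increase with $a_f$. Inserting them into Eq. (16) gives Table II.

*Table II. Lower bounds on the efficiency for the end points of Ref. [3], where qMA peaks at about 80%. Values of $a_f/\ell$ are rounded up and efficiencies are rounded down.*

| $n$ (cm$^{-3}$) | $a_f/\ell$ | Sweep A | Sweep B ($T$ near $\pi$) |
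|---|---|---|---|
| $10^8$ | 0.033 | 94% | 98% |
| $10^9$ | 0.070 | 93% | 98% |
| $10^{10}$ | 0.150 | 89% | 96% |
| $10^{11}$ | 0.324 | 58% | 83% |

Sweep B exceeds the reported qMA maximum at all four densities. At the two lowest it reduces the unconverted fraction from about 20% to less than 2%. The bounds weaken at the highest density, where the molecule is no longer small compared with the trap. There the bound for sweep A does not establish an advantage.

At $10^8$/cm$^3$, the two sweeps last about 0.15 s and 0.19 s. Their durations of $5.4t_n$ and $7.2t_n$ are well below the molecular and atomic lifetimes of $49t_n$ and $295t_n$ estimated in Ref. [3] for collision energies $\hbar/t_n$. This comparison is only indicative, since our efficiencies do not include three-body losses.

**Short times.** Take $\alpha=0$ and $\beta=0.6/\sqrt{\sin T}$. For small $T$ this is a quench to positive $a$ followed by a linear ramp of $a$ to zero. Substituting $r=z\sqrt{\sin T}$ in Eq. (8) and using dominated convergence gives

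$$
\lim_{T\to0}\frac{P}{N^2T^{3/2}}=1.2\,\Big|\int_0^\infty ze^{-0.6z-iz^2/2}dz\Big|^2
=1.2\,\Big|\sum_{j\ge0}\frac{\Gamma(1+j/2)}{j!}[-0.6(1-i)]^j\Big|^2 .
$$

The series follows by rotating the contour by $-\pi/4$. The terms with $j\le7$ sum to $0.52887+0.26143i$. The $j=8$ term has modulus $1.6\times10^{-4}$, and later terms decrease by factors smaller than $1/4$. The limit therefore exceeds $0.417$, to be compared with $C<0.4722$.

Let $Y_{\max}(T)$ be the supremum of the captured fraction over all protocols of Sec. III C. Restoring $\omega$, we have shown that

$$
\boxed{0.94\le\liminf_{T\to0}\frac{Y_{\max}}{(\omega T)^{3/2}}\le\limsup_{T\to0}\frac{Y_{\max}}{(\omega T)^{3/2}}\le1.07}. \tag{32}
$$

In this regime the quench and ramp produces more than 88% of the largest possible yield. Any zero-range scheme needs at least 92% of its duration to capture the same small fraction.

At high efficiency the gap is wider. Equations (17) and (29) place the shortest time for a captured fraction of 95.5% between $0.87/\omega$ and $2.36/\omega$. By Eq. (1), this fixes the scaling of the optimal time as $n^{-2/3}$ and its value to within a factor of three.

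## V. Conclusion

We have shown that the 80% saturation of quenched magneto-association can be overcome by an explicit single passage through the resonance. In the zero-range local density model, the sweeps of Eq. (7) exceed 95.5% efficiency in about $5.4t_n$ and 98.7% in about $7.2t_n$, with controlled corrections for finite fields. We have also bounded the yield of every control acting at zero range, and shown that the same family of sweeps comes within 12% of this bound at short times.

We have not determined the exact optimum at a given duration. Our results also leave out finite-range corrections, many-body correlations, and three-body losses. Including these effects is the next step toward a quantitative prediction for experiments.
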